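\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Classifying the spin of a black hole from the image of a disk with unknown emission}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the spin of a Kerr black hole can be classified from one pixelated image of a thin disk, without an emission model and without the photon ring. The disk is opaque, stationary and axisymmetric, moves on circular orbits and emits isotropically. Its radial profile, spectrum and rotation law are unknown. Every such image is invariant under a distorted reflection, and this reflection determines the mass, the spin and the inclination $\theta$ whenever $0<\theta<\pi/2$. For $N\times N$ pixels with noise $\epsilon$, and a brightness of smoothness $k$ that decreases with radius, we construct an estimator with spin error at most $C(\epsilon/N+N^{-k})/\sin^2\theta$. No method using the same pixels improves the first term, so when noise dominates the number of distinguishable spin classes is of order $N\sin^2\theta/\epsilon$. For the Novikov--Thorne disk a finite resolution determines the spin exactly, even face-on. In both settings, Support Vector Machines (SVMs) with a sufficiently dense catalog classify every noiseless image correctly outside narrow bands around the class boundaries.
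\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Event Horizon Telescope has resolved the emission around M87$^*$ and Sgr A$^*$ \cite{EHT}, but reading the spin from such images remains difficult. The brightness depends on both the spacetime and the matter, so the inverse problem has a few geometric unknowns together with unknown functions that describe the emission.

Gonz\'alez and Guzm\'an \cite{GG} treated this problem as one of classification. With a prescribed thin disk and a known mass, their SVMs assigned the spin to one of ten classes with an accuracy of 96--98\%, using $16^2$ to $64^2$ pixels. The errors accumulated near the class boundaries. Later work has used neural networks trained on simulations \cite{DeepHorizon,Janssen}, fits of parametric emission models \cite{BAM}, and Fisher forecasts \cite{Farah}. Recently Takahashi et al.\ \cite{Takahashi} reached spin errors of about $0.03$ with one prescribed emission law. They point out that their network may rely in part on the spin dependence of that law, and they leave open the separation of this effect from the geometry.

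Methods designed to reduce the dependence on the matter use the shadow or the photon ring \cite{HiokiMaeda,Mars,Broderick,Gates}. The strongest uniqueness theorem of this kind known to us is due to Hioki \cite{Hioki}: at known scale, a segment of the critical curve determines spin and inclination. That curve is the limit of infinitely many subimages, and the theorem requires it to be known exactly.

Here we work with the intensity of the direct image, outside the shadow, and leave the emission arbitrary. We prove that the mass, spin and inclination are still determined, we find the optimal dependence of the spin error on resolution, noise and inclination, and we show when an SVM makes no errors. As in \cite{GG}, the position of the hole and the direction of its projected axis are taken as known. We do not treat the spherical matter distribution also studied there.

Our starting point is the observation, familiar from Cunningham's transfer functions \cite{Cunningham}, that a given emission radius and redshift are seen at two points of the screen. The two points have equal brightness whatever the disk emits. What is new here is the use of this pairing to recover the spacetime.

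In Sec.~\ref{sec:two} we construct the images and their symmetry. Sec.~\ref{sec:three} defines the classifiers, Sec.~\ref{sec:four} contains the theorems on their accuracy, and Sec.~\ref{sec:five} gives our conclusions.

\section{Images}
\label{sec:two}

We set $G=c=1$ and measure the mass $M$ in screen units, so that an unknown $M$ includes an unknown distance. The spin is $s=a/M\in[-1,1]$. The observer is at infinity, with inclination $0\le\theta<\pi/2$. We write
\[
p=(M,s,\theta),\qquad \mu=\cos\theta,\qquad \sigma=\sin\theta .
\]
The sign of $s$ refers to the polar axis on the observer's side of the disk. It is the prograde or retrograde sign of \cite{GG} when the disk rotates positively about this axis.

Let $(\alpha,\beta)$ be Bardeen's screen coordinates, with $\beta$ along the projected axis, and let $b^2=\alpha^2+\beta^2$. A line of constant $\alpha$ is called a {\it column}. Each ray has the constants
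\begin{align}
\lambda&=-\alpha\sigma, & \eta&=(\alpha^2-a^2)\mu^2+\beta^2,\nonumber\\
A&=b^2-a^2(1+\mu^2), & K&=\beta^2+(\alpha+a\sigma)^2,
\end{align}
and $K=\eta+(\lambda-a)^2$. Let $x=1/r$, let $u$ be the cosine of the polar angle, and let the Mino time $\tau$ run backward from the observer. The geodesic equations are \cite{Bardeen,GL}
\begin{align}
\dot x^2&=P(x)=1-Ax^2+2MKx^3-a^2\eta x^4,\label{eq:P}\\
\dot u^2&=U(u)=\eta-Au^2-a^2u^4,\label{eq:U}
\end{align}
with $x=0$, $\dot x=1$, $u=\mu$ and $\dot u=\beta\sigma$ at $\tau=0$. We use them in second order form, whose solutions are analytic in the parameters. We denote by $\tau_e$ the first zero of $u$, and put $x_p(\alpha,\beta)=x(\tau_e)$.

The disk is equatorial and is opaque where the rays under consideration first meet it. It has an arbitrary timelike angular velocity $\Omega(r)$ and an arbitrary isotropic rest frame intensity $I_e(r,\nu)$. The image at frequency $\nu$ is $I=g^3I_e(r,\nu/g)$, where $1/g=\mathsf u^t(r)[1-\Omega(r)\lambda]$ and $\mathsf u$ is the four-velocity of the disk. Hence
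\begin{equation}
I(\alpha,\beta)=F\big(x_p(\alpha,\beta),\lambda\big)
\label{eq:image}
\end{equation}
for some function $F$, which contains everything that is unknown about the matter.

\begin{lemma}\label{lem:column}
For $|\alpha|>7M$ every ray reaches the equatorial plane, and it first does so at $r>4M$. If $|\alpha|>11M$, it does so at $r>9M$. The function $x_p$ is analytic in $(\alpha,\beta,p)$. On each such column it tends to zero as $|\beta|\to\infty$ and has exactly one critical point $\beta_*(\alpha)\ge0$, which is a nondegenerate maximum.
\end{lemma}

\noindent{\it Proof.} Set $M=1$. In this proof a prime means $\partial/\partial\eta$ at fixed $\alpha$ and $p$, so $A'=K'=1$. We write $\langle f\rangle=\int_0^1 f\,dt/\sqrt{1-t^2}$ and $\delta=a^2/A$. Since $b>7$,
\begin{equation}
A>47,\quad 0<\eta\le K,\quad \frac KA\ge\frac{b-|a|}{b+|a|}>\frac34 .
\label{eq:basic}
\end{equation}

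{\it Turning point.} With $\Delta=r^2-2r+a^2$ we have $r^4P=(r^2+a^2+a\sigma\alpha)^2-\Delta K$. Put $y=a\sigma\,{\rm sgn}\,\alpha$. Then $P(1/r)<0$ provided that
\[
\big|r^2+a^2+y|\alpha|\big|<(|\alpha|+y)\sqrt\Delta .
\]
Let $r\ge4$ and $|\alpha|>r-1+2r/(r-2)$. If the expression inside the modulus is negative, the inequality follows from $(|\alpha|-1)\sqrt8>|\alpha|$. Otherwise the worst case is $y=|a|$, where it reads
\[
|\alpha|>\sqrt\Delta+2(\sqrt\Delta+|a|)/(r-2).
\]
This holds because $\sqrt\Delta\le r-1$. Thus $P(1/4)<0$ for $|\alpha|>7$, and $P(1/9)<0$ for $|\alpha|>11$.

By Descartes' rule $P$ has at most three positive roots. One lies beyond $1/4$, since $P\ge0$ at the horizon. So there is exactly one root $x_t$ in $(0,1/4)$, and it is simple. Because $P'=-x^2(1-2x+a^2x^2)<0$ on this interval, $x_t$ decreases to zero as $\eta\to\infty$. Also, the travel time $\tau_r(x,\eta)=\int_0^xP^{-1/2}dx$ satisfies $\tau_r'>0$ and $\tau_r''>0$ for $0<x<x_t$.

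{\it Angular motion.} Let $u_+\le1$ be the positive root of $U$ and let $e=a^2u_+^2$, so that $e(e+A)=a^2\eta$. The time from $u_+$ to the equator is
\[
G=\langle Q^{-1/2}\rangle,\qquad Q=A+e(1+t^2).
\]
Differentiation gives $e'=(a^2-e)/(A+2e)\in[0,\delta]$ and $e''=-2e'(1+e')/(A+2e)$. Therefore $Q/A$ and $Q'$ lie in $[1,1+2\delta]$, and $|Q''|\le4\delta(1+\delta)/A$. It follows that
\begin{gather}
G\le\frac{\pi}{2\sqrt A},\qquad \frac{G}{3A}\le-G'\le\frac{\pi(1+2\delta)}{4A^{3/2}},\label{eq:G}\\
G''\le\big(\tfrac32+7\delta+4\delta^2\big)\frac{|G'|}{A}\le\frac{2|G'|}A\le\frac{6G'^2}{G}.\label{eq:G2}
\end{gather}
For $\beta\sigma\neq0$ define $H=\int_0^\mu U^{-1/2}du<G$. Then $\tau_e=H$ if $\beta<0$, and $\tau_e=2G-H$ if $\beta>0$. If $\beta\sigma=0$, then $\tau_e=G$. Since $U'=1-u^2$, we have $H'<0$, and the Cauchy--Schwarz inequality gives
\begin{equation}
HH''\ge3H'^2 .
\label{eq:H}
\end{equation}

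{\it Radial motion.} In this step $x$ stands for $x_t$. Write $P(xt)=x^2(1-t^2)Z(t)$. The time to the turning point is $T=\langle Z^{-1/2}\rangle$, where $Z=A-\Gamma$ and
\begin{gather*}
\Gamma=2\omega x(K-v\eta),\\
\omega=\frac{1+t+t^2}{1+t}\ge1,\qquad v=\frac{a^2x(1+t^2)}{2\omega}\le\frac16 .
\end{gather*}
By (\ref{eq:basic}), $\Gamma>\frac54\omega xA$. The equation $P(x)=0$ implies $x\ge A^{-1/2}$, so $5x/8>2\delta$ and
\begin{equation}
T\ge\frac{\pi}{2\sqrt A}\Big(1+\frac{5x}8\Big)>\frac{\pi(1+2\delta)}{2\sqrt A}.
\label{eq:T}
\end{equation}
Differentiating $P(x)=0$ gives $x'=-\chi x/(2A)$, with
\[
\chi=\frac{A(1-2x+a^2x^2)}{Z(1)}\ge\frac{1-2x}{1-15x/8}\ge\frac{16}{17}.
\]
Using (\ref{eq:basic}) again,
\begin{align*}
\frac{\Gamma'-\Gamma/A}{2\omega x}&=1-v-\chi\frac{K-2v\eta}{2A}-\frac{K-v\eta}{A}\\
&\le\tfrac14(1-v)-\tfrac38\chi(1-2v)<0 .
\end{align*}
Hence $Z'\ge Z/A$ and $-T'\ge T/(2A)$. Together with (\ref{eq:G}) and (\ref{eq:T}), this yields
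\begin{equation}
T>G,\qquad (T-G)'<0 .
\label{eq:TG}
\end{equation}
In particular $\tau_e<2T$, so the ray meets the equator before it escapes, and $0<x_p\le x_t$. The crossing is transversal because $\dot u^2=\eta>0$ there. Thus $x_p$ is analytic.

{\it Critical points.} If $\sigma=0$, then $\tau_r(x_p,\eta)=G$ gives $x_p'=\sqrt P\,(G'-\tau_r')<0$, and the claim holds with $\beta_*=0$. Now let $\sigma>0$.

For $\beta<0$ we find $x_p'=\sqrt P\,(H'-\tau_r')<0$, so $\partial_\beta x_p>0$. At $\beta=0$ the radial equation does not change to first order in $\beta$, while the angular solution is delayed by $\beta\sigma/(A\mu+2a^2\mu^3)$. Since $\dot x(G)>0$, again $\partial_\beta x_p>0$.

For $\beta>0$ there are three cases.
\begin{enumerate}
\item If $\tau_e>T$, then $2T-\tau_r=2G-H$. By (\ref{eq:TG}),
$x_p'/\sqrt P=2(T-G)'+H'-\tau_r'<0$.
\item If $\tau_e=T$, then $x_p$ touches its upper bound $x_t$, so $x_p'=x_t'<0$.
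\item If $\tau_e<T$, then $\tau_r=2G-H$. At a critical point $-H'=\tau_r'-2G'>2|G'|$. Equations (\ref{eq:G2}) and (\ref{eq:H}) give $H''>12G'^2/G\ge2G''$, and so $x_p''/\sqrt P=2G''-H''-\tau_r''<0$.
\end{enumerate}
Every critical point is therefore a nondegenerate maximum. Since $x_p$ is positive and vanishes at both ends of the column, there is exactly one. $\square$

\medskip

We call the curve $\beta=\beta_*(\alpha)$ the {\it ridge}. By Lemma~\ref{lem:column}, each point of a column has one partner $R_p(\alpha,\beta)$ across the ridge with the same value of $x_p$, and points of the ridge are their own partners. This ordinate is the unique zero $\tilde\beta$ of the divided difference
\[
\frac{x_p(\alpha,\tilde\beta)-x_p(\alpha,\beta)}{\tilde\beta-\beta}.
\]
The zero is simple, so $R_p$ is analytic in $(\alpha,\beta,p)$. We also write $R_p$ for the resulting involution of the screen, and call it the {\it reflection}. Equation (\ref{eq:image}) gives
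\begin{equation}
I\circ R_p=I .
\label{eq:sym}
\end{equation}

For $\theta>0$ this is the only constraint on the image in $|\alpha|>7M$. Indeed, choose any rotation law with $\Omega\ne0$. At fixed $r$, different columns sample different emitted frequencies $\nu/g$. Any nonnegative function that satisfies (\ref{eq:sym}) is then produced by a suitable $I_e$.

\section{Classification method}
\label{sec:three}

The parameters range over the set $\mathcal P$ given by $0<M_1\le M\le M_2$, $|s|\le1$ and $0\le\theta\le\theta_1<\pi/2$. A square field of view of side $L$ is divided into $N\times N$ pixels of side $h=L/N$. We use only the pixels whose centers $y_n$ lie in a window
\[
\mathcal W=\{\alpha_1\le|\alpha|\le\alpha_2,\ |\beta|\le\beta_1\},\qquad \alpha_1>7M_2,
\]
contained in the field. Fix two closed rectangles $O_\pm$ inside $\mathcal W$, with $\pm\alpha>0$ and $\beta<0$. We take $\beta_1$ large enough that $R_q(O_\pm)$ lies in the interior of $\mathcal W$ for all $q\in\mathcal P$.

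The data are
\begin{equation}
Y_n=I(y_n)+\epsilon\,\xi_n ,
\end{equation}
where the $\xi_n$ are independent standard Gaussian variables. The case $\epsilon=0$ corresponds to a ray traced catalog with one ray per pixel.

Fix an integer $k\ge2$ and a constant $\Lambda$. An image (\ref{eq:image}) is {\it admissible} if $p\in\mathcal P$, $\|I\|_{C^k(\mathcal W)}\le\Lambda$, and $\partial_xF\ge1/\Lambda$ at the values seen in $\mathcal W$. The last condition says that the disk fades outward at fixed $\lambda$. Below, $C$ and $c$ denote positive constants that depend only on $\mathcal P$, the field, the window, the rectangles, $k$ and $\Lambda$. They do not depend on $N$, $\epsilon$ or the true parameters.

Let $\mathcal T$ be the set of functions $\phi$ supported in $O_+\cup O_-$ with $\|\phi\|_{C^k}\le1$. For a candidate $q\in\mathcal P$ define
\[
\phi_q=\phi-|\partial_\beta R_q|\,\phi\circ R_q ,
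\]
so that $\int\phi_qI=\int\phi\,(I-I\circ R_q)$. The violation of the symmetry, and its version computed from the pixels, are
\begin{align}
S(q)&=\sup_{\phi\in\mathcal T}\Big|\int\phi_q I\,d\alpha\,d\beta\Big|,\\
\hat S(q)&=\sup_{\phi\in\mathcal T}\Big|h^2\sum_n\phi_q(y_n)Y_n\Big| .
\end{align}
The estimate $\hat p=(\hat M,\hat s,\hat\theta)$ is a minimizer of the continuous function $\hat S$ on $\mathcal P$. We divide $[-1,1]$ into $n_c$ equal classes and assign the image to the class containing $\hat s$. This rule needs no training and no knowledge of $F$ or $\epsilon$.

We also consider the classifier of \cite{GG}. It consists of one SVM for each pair of classes, with kernel $\exp(-\gamma\|Y-\tilde Y\|^2)$, followed by a vote. We take the hard margin limit, in which each SVM selects the decision function of least norm that has margin one on its training catalog.

\section{Results}
\label{sec:four}

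We first extract the parameters from the reflection, and then turn to finite resolution.

{\it Position of the ridge.} Put $\kappa=15\pi/8$. We claim that, as $|\alpha|\to\infty$,
\begin{gather}
\beta_*=c_0\Big(1+\frac{\rho_1}{|\alpha|}+\frac{\rho_2}{\alpha}\Big)+O(\alpha^{-2}),\label{eq:ridge}\\
c_0=M\sin2\theta,\quad \rho_1=M\Big(\frac\kappa2-4\mu^2\Big),\quad\rho_2=2a\sigma .\nonumber
\end{gather}

To prove this, measure lengths in units of $|\alpha|$ and set
\[
m=M/|\alpha|,\quad j=a/\alpha,\quad \beta=\mu|\alpha|w,\quad X=|\alpha|x_p .
\]
By (\ref{eq:P}) and (\ref{eq:U}), $X$ is analytic in $(w,m,j)$ near the origin. For $m=0$ the spacetime is flat, in spheroidal coordinates, and $X=(1+w^2-j^2)^{-1/2}$ exactly.

For the other terms put $B^2=1+\mu^2w^2$, $\psi=B\tau$ and $\zeta=B|\alpha|x$, with $\tau$ in the rescaled units. Up to terms of order $j^2$,
\[
\zeta_{\psi\psi}+\zeta=3\tilde m\zeta^2,\qquad \tilde m=m(B^2+2j\sigma)/B^3,
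\]
and the equator is reached at $\cos\psi_e=-\sigma w/\sqrt{1+w^2}$. The solution is $\zeta=\sin\psi+\tilde m\zeta_1+\tilde m^2\zeta_2+\dots$, where $\zeta_1=(1-\cos\psi)^2$ and $\zeta_2$ has the source $6\zeta_1\sin\psi$. Variation of constants gives
\[
\frac{d\zeta_2}{d\psi}\Big(\frac\pi2\Big)=6\int_0^{\pi/2}\!\sin^2\psi\,(1-\cos\psi)^2d\psi=\kappa-4 .
\]
Up to cubic terms in $(m,j)$ we thus have
\begin{equation}
X=\frac1{\sqrt{1+w^2-j^2}}+\frac{\tilde m\,\zeta_1(\psi_e)}{B}+\frac{m^2\zeta_2(\psi_e)}{B^3}.
\label{eq:X}
\end{equation}
Up to cubic terms in $(w,m,j)$, its derivative is
\begin{align*}
\partial_wX={}&-w+2m\sigma+4mj\sigma^2\\
&+2mw(\sigma^2-\mu^2)+m^2\sigma(\kappa-4).
\end{align*}
The zero is $w_*=2m\sigma+4mj\sigma^2+m^2\sigma(\kappa-8\mu^2)$ to second order, which is (\ref{eq:ridge}).

In the rescaled variables the reflection is analytic near the origin, fixes $w_*$ with slope $-1$, and equals $-w$ when $m=0$. It is therefore $2w_*-w+O(m(w-w_*)^2)$. Consequently, for either sign in $\alpha=\pm1/z$ and for bounded $\beta$, the function $R_p$ extends analytically through $z=0$, and
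\begin{equation}
R_p=2c_0-\beta+2c_0(\rho_1\pm\rho_2)z+O(z^2).
\label{eq:R}
\end{equation}

For $\theta>0$ the three coefficients can be inverted in closed form. With $\rho=\rho_1/c_0$ we have $4\rho=\kappa\tan\theta-(8-\kappa)\cot\theta$. Since $0<\kappa<8$,
\begin{gather}
\tan\theta=\frac{2\rho+\sqrt{4\rho^2+\kappa(8-\kappa)}}{\kappa},\nonumber\\
M=\frac{c_0}{\sin2\theta},\qquad s=\frac{\rho_2}{2M\sin\theta}.
\label{eq:inv}
\end{gather}
The spin is encoded in the difference in height between the left and right branches of the ridge.

\medskip
{\it Uniqueness.} The expansion holds far from the hole, but its consequences hold on any pair of strips outside $7M$, however narrow. No smoothness or monotonicity of the emission is required.

\begin{theorem}\label{th:unique}
Let two disks, with parameters $p$ and $q=(\tilde M,\tilde s,\tilde\theta)$, have the same image $I$ on the strips $\alpha_1<|\alpha|<\alpha_2$, where $\alpha_1\ge7\max(M,\tilde M)$. Suppose that $I$ is continuous, tends to zero at both ends of each column, and does not vanish identically on either strip. If $\theta>0$, then $p=q$. If $\theta=0$, then $\tilde\theta=0$.
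\end{theorem}

\noindent{\it Proof.} Take a column on which $I$ is not identically zero. There $I$ is invariant under the increasing analytic map $R_p\circ R_q$. Suppose that this map is not the identity, so that its fixed points are isolated. On each complementary interval all forward orbits converge to the same endpoint, finite or infinite, and hence $I$ is constant on that interval. By continuity $I$ is constant on the column, and so it is zero. This is a contradiction.

Thus $R_p=R_q$ on an open set of columns on each side. By analyticity the equality extends to infinity on both sides. The claim follows from (\ref{eq:R}) and (\ref{eq:inv}). $\square$

\medskip
The face-on exception is real. At $\theta=0$ the function $x_p$ is strictly decreasing in $b$, so every mass and spin can produce any circularly symmetric image in $b>7M$.

\medskip
{\it Stability.} We need a quantitative form of analytic continuation. The next lemma is a version of the Bernstein inequalities for analytic families \cite{FY}. Related Noetherian arguments are used for finite sets of measurements in \cite{Sontag,Carstea}. We include the proof.

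\begin{lemma}\label{lem:noether}
Let $\mathcal Y\subset\mathbb R^2$ be open and connected, let $\mathcal Z\subset\mathbb R^d$ be compact, and let $D(y,\varpi)$ be real analytic near $\mathcal Y\times\mathcal Z$. Let $\mathcal B\subset\mathcal Y$ be open and nonempty, and let $\mathcal K\subset\mathcal Y$ be compact. There are finitely many points $y^l\in\mathcal B$ and a constant $C$ such that, for all $\varpi\in\mathcal Z$,
\[
\sup_{y\in\mathcal K}\big(|D|+|\nabla_yD|\big)\le C\max_l|D(y^l,\varpi)| .
\]
\end{lemma}

\noindent{\it Proof.} Fix $\varpi_0\in\mathcal Z$. The ring $\mathcal O$ of analytic germs at $\varpi_0$ is Noetherian. Let $\mathfrak m$ be its maximal ideal, and let $\mathfrak a$ be the ideal generated by the germs $D(y,\cdot)$ with $y\in\mathcal B$. Finitely many of them, $D(y^l,\cdot)$, generate $\mathfrak a$.

For each $n$, the class of $D(y,\cdot)$ in the finite dimensional space $\mathcal O/(\mathfrak a+\mathfrak m^n)$ is analytic in $y$ and vanishes on $\mathcal B$. It therefore vanishes on $\mathcal Y$, together with all its $y$ derivatives. So, in the ring of germs at any $(y_0,\varpi_0)$, the germ $D$ belongs to the ideal generated by $\mathfrak a$ modulo every power of the maximal ideal. By Krull's intersection theorem it belongs to that ideal itself:
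\[
D(y,\varpi)=\sum_lh_l(y,\varpi)D(y^l,\varpi),
\]
with $h_l$ analytic. This proves the bound near $(y_0,\varpi_0)$. Finite covers of $\mathcal K$ and then of $\mathcal Z$ complete the proof. $\square$

\begin{theorem}\label{th:stable}
For every admissible image with parameters $p$, and every $q=(\tilde M,\tilde s,\tilde\theta)\in\mathcal P$,
\begin{equation}
\sigma\big(|M-\tilde M|+|\theta-\tilde\theta|\big)+\sigma^2|s-\tilde s|\le C\,S(q).
\label{eq:stable}
\end{equation}
\end{theorem}

\noindent{\it Proof.} Let $D=R_p-R_q$ be the difference of the reflected ordinates. On $O_\pm$ we have $\beta<0\le R_q$. By Lemma~\ref{lem:column}, the divided difference of $x_p$ between $R_p$ and $R_q$ is therefore negative. By compactness it is at most $-c$. Since $I=I\circ R_p$ and $\partial_xF\ge1/\Lambda$,
\begin{equation}
I-I\circ R_q=-WD\quad\text{on }O_\pm,\qquad W\ge c .
\label{eq:W}
\end{equation}

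For each sign, apply Lemma~\ref{lem:noether} to $D$ in the variables $(z,\beta)$, with $\mathcal Z=\mathcal P\times\mathcal P$. Take $\mathcal Y=\{-z_0<z<1/(7M_2),\ |\beta|<\beta_1\}$ with $z_0$ small. Let $\mathcal B$ be the interior of $O_\pm$, and let $\mathcal K$ consist of $O_\pm$ and the point $z=\beta=0$. Put $d=\max_l|D(y^l)|$.

The gradient bound shows that $D$ keeps its sign and satisfies $|D|\ge d/2$ on a disk of fixed radius around the maximizing point. Testing (\ref{eq:W}) with a nonnegative bump on this disk gives $d\le CS(q)$. The bound at $z=\beta=0$, combined with (\ref{eq:R}) for both signs, now gives
\[
|c_0-\tilde c_0|+|c_0\rho_1-\tilde c_0\tilde\rho_1|+|c_0\rho_2-\tilde c_0\tilde\rho_2|\le CS(q).
\]
Since $c_0\ge c\,\sigma$ and the $\tilde\rho_i$ are bounded, $\sigma|\rho_i-\tilde\rho_i|\le CS(q)$ for $i=1,2$.

The map $(M,\theta)\mapsto(c_0,\rho_1)$ is injective. This follows from (\ref{eq:inv}) for $\theta>0$, and from $c_0=0$, $\rho_1=M(\kappa/2-4)$ for $\theta=0$. Its Jacobian is $M[4-(\kappa-4)\cos2\theta]>0$. Its inverse is therefore Lipschitz on our compact range, which bounds the first term of (\ref{eq:stable}). The second term is bounded using $2\sigma(a-\tilde a)=\rho_2-\tilde\rho_2-2\tilde a(\sigma-\tilde\sigma)$. $\square$

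\medskip
{\it Dependence on resolution and angle of vision.} We can now state the main result.

\begin{theorem}\label{th:rate}
(i) For every admissible image with $\theta>0$,
\begin{equation}
\big(\mathbb E|\hat s-s|^2\big)^{1/2}\le\frac{C}{\sin^2\theta}\Big(\frac\epsilon N+\frac1{N^k}\Big).
\label{eq:upper}
\end{equation}
(ii) Let $\Lambda$ be larger than a fixed constant, and let $\epsilon>0$. Fix $M$ and $\theta>0$ in the range of $\mathcal P$. For every
\begin{equation}
0<s_0\le\min\Big\{1,\frac{c\,\epsilon}{N\sin^2\theta}\Big\}
\label{eq:lower}
\end{equation}
there are two admissible images, with this mass and inclination and with spins $\pm s_0$, such that any rule based on the pixels in $\mathcal W$ misidentifies one of them with probability at least $1/4$.
\end{theorem}

\noindent{\it Proof of (i).} Define
\[
E=\sup_{q,\phi}\Big|h^2\sum_n\phi_q(y_n)Y_n-\int\phi_qI\Big| .
\]
Since $S(p)=0$, we have $S(\hat p)\le\hat S(\hat p)+E\le\hat S(p)+E\le2E$. By Theorem~\ref{th:stable} it remains to bound $E$.

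The functions $\phi_q$ are uniformly bounded in $C^k$ and have compact support inside $\mathcal W$. The Euler--Maclaurin formula, applied in each variable, bounds the quadrature error for $\phi_qI$ by $Ch^k$.

For the noise, expand $\phi_q$ in the Fourier modes $e_{\mathbf m}$, $\mathbf m\in\mathbb Z^2$, of the field of view. Its coefficients satisfy $\sum(1+|\mathbf m|^2)^2|\hat\phi_{q,\mathbf m}|^2\le C$. By Cauchy--Schwarz, the square of the noise term is at most
\[
C\sum_{\mathbf m}\frac{\big|h^2\epsilon\sum_ne_{\mathbf m}(y_n)\xi_n\big|^2}{(1+|\mathbf m|^2)^{2}}
\]
for all $q$ and $\phi$ at once. The expectation of this sum is at most $Ch^4N^2\epsilon^2\le C\epsilon^2/N^2$. This proves (\ref{eq:upper}).

\medskip
\noindent{\it Proof of (ii).} Let $x_\pm$ be the functions $x_p$ for the spins $\pm s_0$. We construct admissible images with
\begin{equation}
\sup_{\mathcal W}|I_+-I_-|\le Cs_0\sigma^2 .
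\label{eq:close}
\end{equation}
If $\sigma$ is larger than a fixed small number, we can take $I_\pm=x_\pm$.

For small $\sigma$, put $a=s_0M$, $J=-2a\lambda$ and $V=\beta\sigma$. The coefficients of the geodesic equations are $A=b^2-a^2(1+\mu^2)$, $\eta=b^2-\lambda^2-a^2\mu^2$ and $K=b^2+a^2\sigma^2\pm J$. The initial angular velocity is $V$. Hence
\[
x_\pm=\mathcal X(b^2,\pm J,V),
\]
where $\mathcal X$ is analytic and we suppress its dependence on $\lambda^2$, $a^2$, $\sigma^2$ and $M$. We treat $J$ and $V$ as independent variables.

By Lemma~\ref{lem:column}, $\partial\mathcal X/\partial b^2<0$ at $\sigma=0$. This persists for small $\sigma$ on a slightly enlarged range of $b^2$. We can therefore define $\Psi$ by
\[
\Psi\big(\mathcal X(b^2,-J,0),\lambda\big)=\mathcal X(b^2,J,0).
\]
It is analytic, with bounded derivatives, and $\Psi=x$ when $J=0$. For small $\sigma$ we have $\partial_x\Psi\ge1/2$, so $I_+=x_+$ and $I_-=\Psi(x_-,\lambda)$ are admissible. Their difference vanishes when $J=0$ and when $V=0$. It is thus $O(|JV|)=O(s_0\sigma^2)$, which is (\ref{eq:close}).

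The Kullback--Leibler divergence between the two distributions of the data is at most $CN^2s_0^2\sigma^4/\epsilon^2$. By Pinsker's inequality \cite{Tsybakov}, their total variation distance is at most $1/2$ under (\ref{eq:lower}). The two error probabilities then add up to at least $1/2$. $\square$

\medskip
When $\epsilon\ge N^{1-k}$, the best possible worst case spin error from the window is therefore of order
\[
\min\{1,\ \epsilon/(N\sin^2\theta)\}.
\]
The lower bound holds even if the mass and inclination are given.

Let us say that $n_c$ classes are distinguishable if every admissible image with spin at a class center is classified correctly with probability at least $4/5$. By Chebyshev's inequality and (i), this holds for $n_c\le cN\sin^2\theta/\epsilon$. Two class centers lie at $\pm s_0$ with $s_0\le2/n_c$. By (ii), it therefore fails for $n_c\ge2$ once $n_c\ge CN\sin^2\theta/\epsilon$.

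\medskip
{\it Novikov--Thorne disk.} For the standard black body disk the discretization error can be removed completely. The image is $I=B_\nu(gT_d)$, where $B_\nu$ is the Planck function and the orbits are Keplerian. With $\varrho=\sqrt{r/M}$ and accretion rate $\dot M$, the temperature is \cite{PT}
\begin{gather*}
T_d^4\propto\frac{\dot M}{M^2}\,\frac{\int_{\varrho_0}^\varrho f\,d\varrho}{\varrho^4(\varrho^3-3\varrho+2s)},\\
f=\frac{\varrho^4-6\varrho^2+8s\varrho-3s^2}{\varrho(\varrho^3-3\varrho+2s)} .
\end{gather*}
Here $\varrho_0(s)\in(1,3)$ marks the innermost stable orbit. It is a simple zero of $f$, and hence is analytic for $|s|<1$.

\begin{theorem}\label{th:NT}
Let $p\in\mathcal P$ with $|s|\le0.99$, let $\dot M$ range over a compact positive interval, and let $\alpha_1>11M_2$. There is an $N_0$ such that, for all $N\ge N_0$, the noiseless pixels in $\mathcal W$ determine $M$, $s$ and $\theta$ exactly. This includes $\theta=0$.
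\end{theorem}

\noindent{\it Proof.} On the half planes $\pm\alpha>11M_2$ all rays meet the disk at $r>9M$. The image there is positive, analytic in the position and the parameters, and tends to zero at the ends of each column.

Apply Lemma~\ref{lem:noether} to the difference $D$ of two such images, with $\mathcal K=O_\pm$ and $\mathcal B$ its interior. Suppose that $D$ vanishes at all pixel centers. Each $y^l$ is within $h$ of a center, so $d=\max_l|D(y^l)|$ satisfies $d\le Chd$. For $h<1/C$ this forces $D=0$ on $O_\pm$, and hence on both half planes. Theorem~\ref{th:unique} then gives the result unless both inclinations vanish.

For $\theta=0$, Eq.~(\ref{eq:X}) gives $r=b-M+O(1/b)$. Also $g^4=1-6\varrho^{-2}+O(\varrho^{-3})$, and
\begin{gather*}
\int_{\varrho_0}^\varrho f\,d\varrho=\varrho-\ell(s)+\frac3\varrho+O(\varrho^{-2}),\\
\ell(s)=\varrho_0-\int_{\varrho_0}^\infty(f-1)\,d\varrho .
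\end{gather*}
The image determines $gT_d$, and these expansions give
\[
(gT_d)^4\propto\frac1{b^3}\Big[1-\ell(s)\sqrt{\frac Mb}+\frac{3M}b+O(b^{-3/2})\Big].
\]
So it determines $M$ and then $\ell(s)$. Since $f(\varrho_0)=0$, we have $d\ell/ds=-\int_{\varrho_0}^\infty\partial_sf\,d\varrho$, where
\[
\partial_sf=\frac{6(\varrho-s)(\varrho^3-2\varrho+s)}{\varrho(\varrho^3-3\varrho+2s)^2}.
\]
This is positive, because $\varrho>s$ and $\varrho^3-3\varrho+2s>0$ on the disk. Hence $\ell$ is strictly decreasing, and it determines $s$. $\square$

\medskip
{\it Accuracy of the SVM.} Finally we return to the classifier of \cite{GG}, applied to the noiseless pixels in $\mathcal W$.

\begin{theorem}\label{th:svm}
Consider either of the following families.

(a) All admissible images with $\theta\ge\theta_0>0$ whose spin is at least $CN^{-k}/\sin^2\theta_0$ from every class boundary.

(b) The images of Theorem~\ref{th:NT}, with $N\ge N_0$, whose spin is at least a fixed, arbitrarily small, positive distance from every class boundary.

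For every $\gamma>0$ there is a $\delta_0>0$ with the following property. If the training catalog is taken from the family and is $\delta_0$-dense in pixel space within each class, then the SVMs classify every image of the family correctly.
\end{theorem}

\noindent{\it Proof.} We first show that different classes are a positive distance apart in pixel space. In case (b) they are disjoint compact sets, by Theorem~\ref{th:NT}. In case (a), let two images $I$ and $\tilde I$, with parameters $p$ and $q$, differ by at most $d$ at every pixel. Since $\int\phi_q\tilde I=0$, the quadrature bound gives $S(q)\le C(d+N^{-k})$ for the image $I$. Theorem~\ref{th:stable} then gives $\sigma^2|s-\tilde s|\le C(d+N^{-k})$. With this constant in (a), images in different classes must have $d\ge N^{-k}$.

In both cases the classes thus have disjoint compact closures. The Hilbert space of the Gaussian kernel is dense in the continuous functions on any compact set \cite{Steinwart}. For each pair of classes it therefore contains a function that is at least $1$ on one class and at most $-1$ on the other. Let $n_*$ bound the norms of these finitely many functions.

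The decision function of each trained SVM then has norm at most $n_*$, and so it has Lipschitz constant at most $n_*\sqrt{2\gamma}$. It has margin one on the catalog. If $\delta_0<1/(n_*\sqrt{2\gamma})$, it has the correct sign on both classes. The true class wins all its pairwise contests, and hence the vote. $\square$

\section{Conclusions}
\label{sec:five}

The direct image of an inclined thin disk determines the mass, spin and inclination of a Kerr black hole through ray geometry alone. At finite resolution the optimal spin error in our window scales as $\epsilon/(N\sin^2\theta)$ when noise dominates, although the emission is an unknown function. The errors near class boundaries observed in \cite{GG} have a rigorous counterpart. With a dense catalog, errors are confined to bands of width $O(N^{-k}/\sin^2\theta)$ for unknown emission, and to arbitrarily thin bands for the Novikov--Thorne disk.

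The constants $C$, $N_0$ and $\delta_0$ come from compactness arguments and have not been evaluated. In particular, we do not claim that $16^2$ pixels reach a given accuracy, and we make no numerical comparison with trained networks. The geometric signal is small. The leading term of (\ref{eq:ridge}) gives a difference $8Ma\sigma^2\mu/\alpha$ between the two branches of the ridge, which is at most about $0.3M$ at $\alpha=10M$. The lower bound concerns the pixels in the window, and the photon ring may carry further information.

Radial inflow, limb darkening and disk thickness break the symmetry (\ref{eq:sym}). The proof of Theorem~\ref{th:rate} shows that any such effect that changes each pixel by at most $d$ adds at most $Cd/\sin^2\theta$ to the error. The natural next steps are to estimate these changes for realistic flows, to include the telescope beam, and to treat an unknown center and orientation.

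\end{document}
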